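\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\VF}{VF}
\DeclareMathOperator{\ACVF}{ACVF}
\DeclareMathOperator{\vv}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\jcb}{Jcb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
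\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\SB}{\mathscr{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\bm{1}}
\newcommand{\sub}{\subseteq}
\newcommand{\mi}{\smallsetminus}
\newcommand{\fun}{\longrightarrow}
\newcommand{\efun}{\longmapsto}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title[The Weil representation in $\ACVF$]{The Weil representation and the Witt group in algebraically closed valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the Weil representation of $\Sp_{2n}$, for every $n$, by motivic integration in algebraically closed valued fields over a henselian base field $F$ of characteristic other than $2$. It is unique as a projective representation and specializes to the classical one over local fields. When the residue characteristic is not $2$, we prove that the motivic Weil index embeds the Witt group of $F$ into the units of the value ring. The motivic metaplectic group is then an extension of $\Sp_{2n}(F)$ by $I^2(F)$, and the representation is linear exactly when all quaternion algebras over $F$ split. This extends and corrects a construction of Yin for $\SL_2$.
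\end{abstract}

\subjclass{Primary 03C60; Secondary 11F27, 11E81, 14E18}
\keywords{Motivic integration, Fourier transform, Weil representation, Witt group}

\maketitle

\tableofcontents

\section{Introduction}

In the integration theory of Hrushovski and Kazhdan~\cite{HK}, the volume of a definable set in an algebraically closed valued field is its class in a Grothendieck ring, and an additive character can be adjoined formally. Yin~\cite{Yin} developed Fourier analysis on this basis, in residue characteristic $0$, and used it to construct a linear Weil representation of $\SL_2$. He left three matters open: carrying out the construction for the other symplectic groups, its uniqueness, and its relation to the classical Weil representations over local fields. In this paper we settle these, and we determine when the representation is linear.

Two difficulties arise at the outset. First, the Weil representation over a $p$-adic field is only projective, so a linear representation cannot specialize to it. Second, the ring in which the integrals of~\cite{Yin} take their values turns out to be the zero ring. The language used there contains a cross-section of the valuation. With it one can cut $\MM \times \OO$, the product of the maximal ideal and the valuation ring, into two pieces that each have the volume of the whole; and this volume is subsequently inverted (Proposition~\ref{collapse}). Many of the formal arguments of~\cite{Yin} remain useful, and we reuse them, but they need a different ring.

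Let $F$ be an infinite henselian valued field. We drop the cross-section and consider bounded $F$-definable sets, equipped with a volume form and a phase, up to measure-preserving definable bijections. This gives a ring $\CC_F$ and $\CC_F$-modules $\SB_n$ of Schwartz-Bruhat functions. Write $W(F)$ for the Witt ring of $F$ and $I^2(F)$ for the square of its fundamental ideal. Our results are as follows; from the second item on, $F$ has characteristic other than $2$.
\begin{enumerate}[(1)]
\item In every characteristic and residue characteristic, $\CC_F$ is nonzero and Fourier inversion holds (Corollary~\ref{nonzero}, Theorem~\ref{inversion}).
\item For every $n$ there is a unique projective representation of $\Sp_{2n}(F)$ on $\SB_n$ compatible with the Heisenberg operators. The smallest central extension to which it lifts has kernel $\bm\gamma(I^2(F))$, where
\[
\bm\gamma : W(F) \fun \CC_F^{\times}
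\]
is the motivic Weil index, defined by Gauss integrals (Theorem~\ref{weil}). Over a local field the representation specializes to Weil's (Corollary~\ref{classical}).
\item Suppose that the residue characteristic is not $2$, or that $F$ is a finite extension of $\Q_2$. Then $\bm\gamma$ is injective (Theorem~\ref{injective}). Hence the kernel in (2) is exactly $I^2(F)$, and the representation is linear if and only if every quaternion algebra over $F$ splits (Theorem~\ref{main}).
\end{enumerate}
Thus the linearity asserted in~\cite{Yin} holds, for all $n$, when $F$ is algebraically closed or $F = \mathbb{C}((t))$. It fails for $F = \mathbb{C}((s))((t))$. For $F = \mathbb{R}((t))$ the representation does not lift to any finite cover.

Item (3) is the deepest. It cannot come from specialization to local fields, where Weil indices are eighth roots of unity. Suppose that $\bm\gamma(q) = \one$ for a nonzero anisotropic form $q$. We reach a contradiction in three steps.
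\begin{enumerate}[{Step} 1.]
\item The identity involves only finitely many definable sets. Using Gabber's alterations of odd degree, we transport it to a complete discretely valued field over which $q$ has anisotropic reduction.
\item Over such a field we construct a measure with values in Laurent series. It is based on the ranks of numerical Chow groups modulo $2$, which vanish for anisotropic quadrics.
\item We compare the measure of the set where the phase is $0$ with that of the set where it takes a generic value. The difference is a linear functional on the value ring, and it detects the dimension of $q$.
\end{enumerate}
We do not prove (3) for the remaining fields of residue characteristic $2$. Remark~\ref{dyadic} explains the obstacle.

The sections are organized as follows. Section~\ref{sec:prelim} fixes conventions and shows why the cross-section has to be dropped. In Section~\ref{sec:int} we define exponential integrals and specialize them to local fields. The Fourier transform and the Weil index are treated in Section~\ref{sec:fourier}, and the Weil representation in Section~\ref{sec:weil}. Injectivity is proved in Section~\ref{sec:inj}. It relies on three technical results, whose proofs are deferred to the last section.

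Our ring is modelled on the bounded Grothendieck rings of~\cite{HK, HK2}, with exponentials adjoined by generators and relations in the manner of Cluckers and Loeser~\cite{CL}. Fourier inversion in residue characteristic $0$ is known in both of these theories. Stout and Vermeulen~\cite{SV} have recently extended the structure theorems of~\cite{HK} to Hensel minimal fields, again in residue characteristic $0$. We use no such structure theorem, and this is why positive residue characteristic is within reach. The algebra in Section~\ref{sec:weil} follows Weil~\cite{Weil} and Rao~\cite{Rao}; for versions over locally compact fields with coefficients in a ring, see~\cite{CT, Trias}. A central extension of $\Sp_{2n}(F)$ by $I^2(F)$ has long been known through the Maslov index~\cite{PPS}. What is new here is a Weil representation that detects all of $I^2(F)$.

The closest precedent for (3) is the theorem of Bachmann and Vishik~\cite{BV} that the motive of the affine quadric $q = 1$ determines $q$. The idea of counting Tate summands modulo $2$ comes from that circle of work; see also~\cite{Bachmann}. Their theorem concerns isomorphism classes of motives, whereas we need an invariant of classes in a Grothendieck ring. For classes of projective quadrics in the Grothendieck ring of varieties, see~\cite{Tabuada}.

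\section{Preliminaries}\label{sec:prelim}

\begin{conv}
Throughout, $F$ is an infinite henselian valued field. Its characteristic, residue characteristic and value group are arbitrary, and the valuation may be trivial. We work in a sufficiently saturated model $\VF \supseteq F$ of the theory $\ACVF$ of algebraically closed valued fields. It has valuation $\vv : \VF^{\times} \fun \Gamma$, valuation ring $\OO$, maximal ideal $\MM$ and residue map $\res$. \emph{Definable} means definable over $F$ in the language of valued fields. A subset of $\VF^n$ is \emph{bounded} if it lies in $t\OO^n$ for some $t \in F^{\times}$. For a subfield $E \supseteq F$, we write $A(E)$ for the set of points of $A$ with coordinates in $E$.
\end{conv}

We use the following standard facts; see~\cite{HHM, vdD}.
\begin{enumerate}[(F1)]
\item $\ACVF$ eliminates quantifiers. Its completions are determined by the characteristic and the residue characteristic.
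\item An element of $\VF$ is definable over a henselian subfield $E$ if and only if it is purely inseparable over $E$. A definable function from a subset of $\VF^n$ to $\Gamma$ is piecewise of the form $\frac{1}{e}\vv(f/g)$, with $e \geq 1$ an integer and $f, g$ polynomials over $F$.
\item A definable subset of $\VF^n$ has empty interior if and only if it lies in a hypersurface defined over $F$.
\end{enumerate}
For quadratic forms our reference is~\cite{Lam}. We often use Springer's theorem: in characteristic other than $2$, an anisotropic form stays anisotropic over any extension of odd degree.

The next proposition is not needed later; it explains our choice of language. In~\cite[\S2]{Yin} the language is expanded by a homomorphism $\csn : \Gamma \fun \VF^{\times}$ with $\vv \circ \csn = \mathrm{id}$. Sets are identified along all definable essential bijections that preserve volume forms. The rings $\hat{\KK}\mathbb{R}$ and $\hat{\KK}\mathbb{C}$ are then built by inverting a square root of the class $\bm c_0 \bm o_0$ of $\MM \times \OO$.

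\begin{prop}\label{collapse}
In the presence of a cross-section, $\bm c_0 \bm o_0 = 0$. Hence the rings $\hat{\KK}\mathbb{R}$ and $\hat{\KK}\mathbb{C}$ so defined are zero.
\end{prop}
\begin{proof}
Let $A = \{(x,y) \in \MM \times \OO : xy \neq 0\}$, which has class $\bm c_0 \bm o_0$. Let $A_1$ be the subset where $\vv(x) \leq \vv(y)$, and $A_2 = A \mi A_1$. Put $c(x) = \csn(\vv(x)/2)$ and
\[
\phi_1(x,y) = (x/c(x),\, c(x) y), \qquad \phi_2(x,y) = (c(y) x,\, y/c(y)).
\]
On valuations, $\phi_1$ acts by $(\alpha, \beta) \efun (\alpha/2, \beta + \alpha/2)$ and $\phi_2$ by $(\alpha, \beta) \efun (\alpha + \beta/2, \beta/2)$. So $\phi_i$ is a definable bijection $A \fun A_i$. Its Jacobian is $1$, because $c$ is locally constant. Therefore $[A] = [A_1] + [A_2] = 2[A]$.
\end{proof}

From now on there is no cross-section.

\begin{defn}
Let $Z \sub \VF^m$ and $A, A' \sub Z \times \VF^n$ be definable. We say that $A$ is \emph{null} over $Z$ if every fiber $A_z \sub \VF^n$ has empty interior.

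A definable bijection $\phi : A \fun A'$ over $Z$ is \emph{\'etale} if it comes with an $n$-tuple $P$ of polynomials in $F[z,x,y]$ such that, at every point $(z,x,y)$ of its graph,
\[
P = 0, \qquad \Delta_x := \det(\partial P/\partial x) \neq 0, \qquad \Delta_y := \det(\partial P/\partial y) \neq 0.
\]
We then put $\vv \jcb \phi = \vv(\Delta_x) - \vv(\Delta_y)$.
\end{defn}

\begin{rem}
In characteristic $0$ this is no restriction. Let $\phi$ be any definable bijection over $Z$, let $x$ be generic over $F(z)$, and let $y$ be its image. Take for $P_i$ the minimal polynomial of $y_i$ over $F(z,x)$, with denominators cleared. Since $F(z,x,y)$ is separably algebraic over both $F(z,x)$ and $F(z,y)$, neither determinant vanishes at $(z,x,y)$. By compactness, away from null sets, $\phi$ is a finite disjoint union of \'etale bijections.
\end{rem}

\begin{lem}\label{points}
If $E \supseteq F$ is henselian, an \'etale bijection $\phi: A \fun A'$ restricts to a bijection $A(E) \fun A'(E)$.
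\end{lem}
\begin{proof}
Let $(z,x) \in A(E)$ have image $(z,y)$. By (F2), $y$ is purely inseparable over $E$. It is also separable over $E$, being a simple zero of $P(z,x,-)$. So $y \in E^n$. The same argument applies to $\phi^{-1}$.
\end{proof}

\section{Exponential integrals}\label{sec:int}

\begin{defn}\label{ring}
Let $Z \sub \VF^m$ be definable. The abelian group $\KK_n(Z)$ is generated by symbols $[A, \omega, h]$. Here $A \sub Z \times \VF^n$, $\omega : A \fun \Gamma$ and $h : A \fun \VF$ are definable, and we require $A \sub Z \times t\OO^n$ and $\omega \geq \vv(t)$ for some $t \in F^{\times}$. The relations are the following.
\begin{enumerate}[(R1)]
\item $[A, \omega, h]$ is additive for finite definable partitions of $A$, and vanishes if $A$ is null over $Z$.
\item $[A, \omega, h] = [A', \omega', h']$ if there is an \'etale bijection $\phi : A \fun A'$ over $Z$ such that $\omega = \omega' \circ \phi + \vv \jcb \phi$ and $h - h' \circ \phi$ takes values in $\MM$.
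\item $[A \times \OO, \omega, h + s] = 0$ for every generator $[A, \omega, h]$ of $\KK_{n-1}(Z)$, where $s$ is the coordinate on $\OO$.
\end{enumerate}
Taking fiber products over $Z$, and adding the functions $\omega$ and the functions $h$, makes $\KK(Z) = \bigoplus_n \KK_n(Z)$ a ring. It is commutative, since permutations of coordinates are \'etale. With $\bm c = [Z \times \OO, 0, 0]$ and $\bm o = [Z \times \MM, 0, 0]$, we set
\[
\CC(Z) = \KK(Z)/(\bm c \bm o - \one).
\]
This ring is graded by $\Z/2$. When $Z$ is a point we call it the \emph{value ring} and write $\CC_F$.
\end{defn}

Note that the phase $h$ need not be bounded.

\begin{nota}
We regard the elements of $\CC(Z)$ as functions on $Z$. They pull back along polynomial maps $Z' \fun Z$ over $F$, and we write pullbacks as substitutions of variables. An identity may be checked on the pieces of a finite definable partition of $Z$. For definable $Z' \sub Z$ and $h : Z \fun \VF$, and for $a \in F^{\times}$ and $r \in \Q$, put
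\[
\one_{Z'} = [Z', 0, 0], \qquad \exp(h) = [Z, 0, h], \qquad |a|^r = [Z, r\vv(a), 0].
\]
Thus $\exp(h + h') = \exp(h)\exp(h')$, and $\exp(h) = \one$ if $h$ takes values in $\MM$.
\end{nota}

Let $B \sub \VF^d$ be bounded and definable. A generator of $\KK_n(Z \times B)$ is also a generator of $\KK_{n+d}(Z)$. Under this identification relations go to relations; in (R2) one adds to $P$ the equations saying that the point of $B$ is fixed. We obtain a $\CC(Z)$-linear map
\[
\int_B : \CC(Z \times B) \fun \CC(Z).
\]
It commutes with pullback in $Z$. The Fubini property holds, since the two iterated integrals of a generator differ by a permutation of coordinates. We write $\vol(B) = \int_B \one$.

An element $f \in \CC(Z \times \VF^d)$ has \emph{bounded support} if $f = f\one_B$ for some such $B$. Then $\int f = \int_B f$ does not depend on $B$. Let $a \in \GL_d(F)$, and let $p : Z \fun \VF^d$ be a polynomial map with bounded image. Applying (R2) to $x \efun ax + p(z)$ gives
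\begin{equation}\label{affine}
\int f(ax + p)\, dx = |\det a|^{-1} \int f(x)\, dx.
\end{equation}

The construction commutes with extension of the henselian field $F$. More generally, it allows a transfer of identities.

\begin{lem}\label{transfer}
Suppose that a linear relation among finitely many generators holds in $\CC_F$. Then there are a finite tuple $a$ in $F$, which includes the parameters of these generators, and a quantifier-free formula $\varphi$ true of $a$, with the following property. If $a'$ is a tuple satisfying $\varphi$ in an infinite henselian field $E$, then the same formulas with parameters $a'$ define generators for which the relation holds in $\CC_E$.
\end{lem}
\begin{proof}
The relation is a sum of finitely many instances of (R1)--(R3) and of multiples of $\bm c \bm o - \one$. Let $a$ list all parameters that occur, including the bounds $t$ and the coefficients of the polynomials $P$. That the formulas define generators, that certain generators coincide, and that the instances are legitimate, is a first-order statement about $a$ in $\ACVF$. Now use (F1).
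\end{proof}

Suppose that $F$ is a nonarchimedean local field, with $\vv(F^{\times}) = \Z$ and residue field of order $\mathsf q$. Call a character $\psi$ of $F$ \emph{admissible} if it is trivial on $\MM(F)$ and nontrivial on $\OO(F)$. Extend it to a character of $\overline F/\MM(\overline F)$, where $\overline F$ is the algebraic closure. Let $dx$ be the self-dual Haar measure, for which $\OO(F)$ has volume $\mathsf q^{1/2}$.

\begin{prop}\label{special}
The formula
\[
\spe_{\psi}[A, \omega, h](z) = \int_{A_z(F)} \mathsf q^{-\omega(z,x)} \psi(h(z,x))\, dx
\]
defines a ring homomorphism from $\CC(Z)$ to the bounded Borel functions $Z(F) \fun \mathbb{C}$. It commutes with pullback and with integration.
\end{prop}
\begin{proof}
On $A(F)$, the functions $\omega$ and $h \bmod \MM$ take values in the countable sets $\Q$ and $\overline F/\MM(\overline F)$. Their level sets are Borel by (F1). The integrand is bounded and has bounded support, so the integral exists.

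Relation (R1) is respected by (F3), and (R3) is respected because $\psi$ is nontrivial on $\OO(F)$. For (R2), fix $z \in Z(F)$. By Lemma~\ref{points}, $\phi$ induces a bijection $A_z(F) \fun A'_z(F)$. Its graph is a Borel subset of the analytic manifold $\{P = 0,\ \Delta_x\Delta_y \neq 0\}$, on which both projections are local isomorphisms. So the usual change of variables formula applies. Finally, $\bm c \bm o$ goes to $\mathsf q^{1/2}\mathsf q^{-1/2} = 1$, and the remaining assertions follow from Fubini's theorem.
\end{proof}

\begin{cor}\label{nonzero}
For every $F$, the ring $\CC_F$ is nonzero.
\end{cor}
\begin{proof}
Suppose that $\one = 0$, and let $\varphi$ be as in Lemma~\ref{transfer}. By (F1) and compactness, $\varphi$ is satisfied in the algebraic closure of $\Q_p$ or of $\mathbb{F}_p((t))$ for some prime $p$. It is therefore satisfied in a local field $E$. Then $\one = 0$ in $\CC_E$, contrary to Proposition~\ref{special}.
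\end{proof}

\section{The Fourier transform and the Weil index}\label{sec:fourier}

A \emph{lattice} in $\VF^n$ is a set $t\OO^n$ or $t\MM^n$ with $t \in F^{\times}$. Lattices are totally ordered by inclusion. The dual $L^{\perp} = \{\xi : \xi \cdot L \sub \MM\}$ of a lattice $L$ is again a lattice, since $t\OO^n$ and $t^{-1}\MM^n$ are dual to each other. By~\eqref{affine} and the relation $\bm c \bm o = \one$,
\[
\vol(L)\vol(L^{\perp}) = \one.
\]

\begin{lem}\label{orth}
In $\CC(\VF^n)$ we have $\int_L \exp(\xi \cdot y)\, dy = \vol(L) \one_{L^{\perp}}(\xi)$.
\end{lem}
\begin{proof}
On $L^{\perp}$ the integrand is $\one$. Partition the complement of $L^{\perp}$ so that on each piece there is an index $i$ with $\xi_i \neq 0$ and $\xi_i^{-1}\OO e_i \sub L$, where $e_i$ is the $i$th basis vector. Over such a piece, $(y,s) \efun (y + s\xi_i^{-1}e_i, s)$ is an \'etale bijection of $L \times \OO$ with Jacobian $1$. Hence
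\[
\bm c \int_L \exp(\xi \cdot y)\, dy = [L \times \OO, 0, \xi \cdot y + s] = 0,
\]
and $\bm c$ is a unit.
\end{proof}

\begin{defn}
An element $f \in \CC(Z \times \VF^n)$ is \emph{$L$-invariant} if $f(x+y) = f(x)$ in $\CC(Z \times \VF^n \times L)$. The \emph{Schwartz space} $\SB_n(Z)$ consists of those $f$ that have bounded support and are $L$-invariant for some lattice $L$. If $Z$ is a point we write $\SB_n$.

The \emph{Fourier transform} of any $f$ with bounded support is
\[
\FF f(\xi) = \wh f(\xi) = \int f(x) \exp(x \cdot \xi)\, dx \in \CC(Z \times \VF^n).
\]
\end{defn}

If $f$ is $L$-invariant and supported in a lattice $B \supseteq L$, then
\begin{equation}\label{average}
\int f(y) \one_L(x - y)\, dy = f(x) \int_B \one_L(x-y)\, dy = \vol(L) f(x).
\end{equation}

\begin{thm}[Fourier inversion]\label{inversion}
Let $f \in \CC(Z \times \VF^n)$ have bounded support. For every lattice $L$,
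\[
\FF(\one_{L^{\perp}} \wh f\,)(-x) = \vol(L)^{-1} \int f(y) \one_L(x-y)\, dy.
\]
Moreover, $\FF$ is an automorphism of $\SB_n(Z)$, and $\FF^2 f(-x) = f(x)$ for all $f \in \SB_n(Z)$.
\end{thm}
\begin{proof}
By the Fubini property, the left side of the display is
\[
\int f(y) \int_{L^{\perp}} \exp((y-x) \cdot \xi)\, d\xi\, dy,
\]
and Lemma~\ref{orth} gives the formula. Now let $f$ be $L$-invariant and supported in a lattice $B \supseteq L$. Clearly $\wh f$ is $B^{\perp}$-invariant. For $y \in L$, translation by $y$ shows that $\wh f(\xi) = \exp(y \cdot \xi)\wh f(\xi)$. Integrating over $y \in L$ gives $\wh f = \one_{L^{\perp}} \wh f$. So $\wh f \in \SB_n(Z)$, and the last assertion follows from~\eqref{average}.
\end{proof}

\emph{From now on, the characteristic of $F$ is not $2$.} The residue characteristic may still be $2$. For a symmetric $n \times n$ matrix $b$ over $F$, put $q_b(x) = \frac12 x \cdot bx$.

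\begin{lem}\label{stable}
Let $b$ be invertible, and let $L$ be a lattice with $q_b(L) \sub \MM$. If $D$ is a bounded definable set with $D + L = D \supseteq b^{-1}L^{\perp}$, then
\[
\int_D \exp(q_b) = \int_{b^{-1}L^{\perp}} \exp(q_b).
\]
\end{lem}
\begin{proof}
By translation invariance and the Fubini property,
\begin{align*}
\vol(L) \int_D \exp(q_b) &= \int_L \int_D \exp(q_b(x+y))\, dx\, dy \\
&= \int_D \exp(q_b(x)) \int_L \exp(bx \cdot y)\, dy\, dx.
\end{align*}
Now apply Lemma~\ref{orth}.
\end{proof}

\begin{defn}
Let $b$ be symmetric and invertible. Let $\bm\theta(b)$ be the common value of $\int_B \exp(q_b)$ for all sufficiently large lattices $B$. The \emph{Weil index} of $b$ is
\[
\bm\gamma(b) = |\det b|^{1/2}\, \bm\theta(b) \in \CC_F.
\]
\end{defn}

\begin{prop}
The Weil index induces a group homomorphism $\bm\gamma : W(F) \fun \CC_F^{\times}$.
\end{prop}
\begin{proof}
Let $a \in \GL_n(F)$. For large $B$, Lemma~\ref{stable} applies to $D = aB$, so $\bm\theta(a^t b a) = |\det a|^{-1} \bm\theta(b)$ by~\eqref{affine}. Thus $\bm\gamma$ is an isometry invariant. By the Fubini property it turns orthogonal sums into products. On the hyperbolic plane it takes the value
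\[
\int_B \int_B \exp(xy)\, dx\, dy = \vol(B)\vol(B^{\perp}) = \one.
\]
Since $b \perp -b$ is hyperbolic, $\bm\gamma(b)$ is a unit.
\end{proof}

Let $\xi$ range over a fixed bounded set. Completing the square shows that, for all sufficiently large lattices $B$,
\begin{equation}\label{square}
\int_B \exp(q_b(y) + \xi \cdot y)\, dy = \bm\theta(b) \exp(-q_{b^{-1}}(\xi)).
\end{equation}

\section{The Weil representation of $\Sp_{2n}$}\label{sec:weil}

Fix $n \geq 1$. The group $\Sp = \Sp_{2n}(F)$ acts on column vectors $v = (\xi, y) \in \VF^n \times \VF^n$. It is perfect and Zariski dense in $\Sp_{2n}$, since $F$ is infinite. For $b$ symmetric and $a \in \GL_n(F)$, it contains the matrices
\[
u(b) = \begin{pmatrix} 1 & b \\ 0 & 1 \end{pmatrix}, \qquad
s(a) = \begin{pmatrix} a & 0 \\ 0 & a^{-t} \end{pmatrix}, \qquad
w = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}.
\]

\begin{defn}
An \emph{operator} $\Phi$ on $\SB_n$ is a family of $\CC(Z)$-linear endomorphisms of the modules $\SB_n(Z)$ that commutes with pullback along polynomial maps $Z' \fun Z$ and with the integrals $\int_B : \SB_n(Z \times B) \fun \SB_n(Z)$.

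Let $v = (\xi, y)$ range over a bounded definable set $\Lambda$. The \emph{Heisenberg operators} $U_v : \SB_n(Z) \fun \SB_n(Z \times \Lambda)$ are given by
\[
U_v f(x) = \exp(\xi \cdot x - \tfrac12 \xi \cdot y) f(x - y).
\]
An operator $\Phi$ \emph{lies over} $g \in \Sp$ if $\Phi U_v f = U_{gv} \Phi f$ for all $Z$, $\Lambda$ and $f$. The pairs $(g, \Phi)$, with $\Phi$ invertible and lying over $g$, form a group $\wt{\Sp}$.
\end{defn}

\begin{lem}[Schur's lemma]\label{schur}
An operator lying over $1$ is multiplication by a unique element of $\CC_F$.
\end{lem}
\begin{proof}
Let $\Phi$ be such an operator, $L$ a lattice, and $f_L = \Phi \one_L$. The function $\one_L$ is fixed by $U_{(0,y)}$ for $y \in L$ and by $U_{(\xi,0)}$ for $\xi \in L^{\perp}$. Hence so is $f_L$. The first property says that $f_L$ is $L$-invariant. Integrating the second over $L^{\perp}$ gives $f_L = \one_L f_L$, by Lemma~\ref{orth}. So $f_L = c_L \one_L$, where $c_L = f_L(0) \in \CC_F$.

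Let $f \in \SB_n(Z)$ be $L$-invariant and supported in a lattice $B \supseteq L$. By~\eqref{average},
\[
f = \vol(L)^{-1} \int_B f(y)\, U_{(0,y)} \one_L\, dy.
\]
Since $\Phi$ is linear and commutes with integration, $\Phi f = c_L f$. If $L' \sub L$, then $\one_L$ is $L'$-invariant, so $c_{L'}\one_L = c_L \one_L$. Evaluating at $0$ gives $c_{L'} = c_L$. Uniqueness also follows by evaluating at $0$.
\end{proof}

Define invertible operators
\[
N_b f(x) = \exp(q_b(x)) f(x), \qquad S_a f(x) = |\det a|^{1/2} f(a^t x).
\]
Direct substitution, using~\eqref{affine} in the last case, gives
\[
N_b U_{(\xi,y)} = U_{(\xi + by, y)} N_b, \quad S_a U_{(\xi,y)} = U_{(a\xi, a^{-t}y)} S_a, \quad \FF U_{(\xi,y)} = U_{(y,-\xi)} \FF.
\]
So $N_b$, $S_a$, $\FF$ lie over $u(b)$, $s(a)$, $w$, and we regard them as elements of $\wt{\Sp}$. The maps $b \efun N_b$ and $a \efun S_a$ are homomorphisms, and
\begin{equation}\label{commute}
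S_a N_b = N_{aba^t} S_a, \qquad \FF S_a = S_{a^{-t}} \FF.
\end{equation}

\begin{lem}\label{braid}
If $b$ is symmetric and invertible, then
\[
\FF N_b \FF = \bm\gamma(b)\, N_{-b^{-1}} S_{-b^{-1}} \FF N_{-b^{-1}}.
\]
\end{lem}
\begin{proof}
Both sides lie over $\bigl(\begin{smallmatrix} -1 & 0 \\ b & -1 \end{smallmatrix}\bigr)$. Apply them to $f \in \SB_n(Z)$. The results have bounded support, so it suffices to compare them for $z$ in a fixed lattice. For a sufficiently large lattice $B$, by~\eqref{square},
\begin{align*}
\FF N_b \FF f(z) &= \int f(x) \int_B \exp(q_b(y) + (x+z) \cdot y)\, dy\, dx \\
&= \bm\theta(b) \int f(x) \exp(-q_{b^{-1}}(x+z))\, dx \\
&= \bm\gamma(b)\, |\det b|^{-1/2} \exp(q_{-b^{-1}}(z))\, (\FF N_{-b^{-1}} f)(-b^{-1}z).
\end{align*}
This is the value of the right side.
\end{proof}

Let $\Omega \sub \Sp$ be the big cell, consisting of the matrices $g = \bigl(\begin{smallmatrix} a & * \\ c & d \end{smallmatrix}\bigr)$ with $c$ invertible. It is nonempty and Zariski open, so it generates $\Sp$. Each $g \in \Omega$ factors uniquely in the form $u(\cdot)s(\cdot)wu(\cdot)$, namely as $u(ac^{-1})s(-c^{-t})wu(c^{-1}d)$. Put
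\[
R_g = N_{ac^{-1}} S_{-c^{-t}} \FF N_{c^{-1}d}, \qquad \wt R_g = \bm\gamma(\delta(g))^{-1} R_g,
\]
where $\delta(g)$ is the $n$-dimensional form $\langle 1, \ldots, 1, \det c \rangle$. Explicitly,
\[
R_g f(x) = |\det c|^{-1/2} \int \exp\bigl(q_{ac^{-1}}(x) - y \cdot c^{-1}x + q_{c^{-1}d}(y)\bigr) f(y)\, dy.
\]

\begin{lem}\label{cocycle}
Suppose that $g$, $g'$ and $g'' = gg'$ lie in $\Omega$, with lower left blocks $c$, $c'$, $c''$. Then $\beta = c^{-1}c''c'^{-1}$ is symmetric, and
\[
R_g R_{g'} = \bm\gamma(\beta) R_{g''}, \qquad \wt R_g \wt R_{g'} \in \bm\gamma(I^2(F))\, \wt R_{g''}.
\]
\end{lem}
\begin{proof}
Since $c'' = ca' + dc'$, we have $\beta = c^{-1}d + a'c'^{-1}$, which is symmetric. By~\eqref{commute}, the product $R_gR_{g'}$ has the form $NS(\FF N_{\beta} \FF)SN$. By Lemma~\ref{braid} and~\eqref{commute}, it equals $\bm\gamma(\beta)$ times an element of the form $NS\FF N$. That element lies over $g''$, so it is $R_{g''}$ by uniqueness of the factorization. Thus $\wt R_g \wt R_{g'} = \bm\gamma(\tau)\wt R_{g''}$, where
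\[
\tau = \beta + \delta(g'') - \delta(g) - \delta(g').
\]
As a virtual form, $\tau$ has rank $0$ and square determinant. Its Witt class therefore lies in $I^2(F)$.
\end{proof}

\begin{thm}\label{weil}
Every $g \in \Sp$ has an invertible operator lying over it, unique up to a factor in $\CC_F^{\times}$. These operators form a projective representation of $\Sp$ on $\SB_n$.

The commutator subgroup $\Mp$ of $\wt{\Sp}$ is the smallest subgroup that maps onto $\Sp$. It is generated by the operators $\wt R_g$, $g \in \Omega$, and there is a central extension
\[
1 \fun \bm\gamma(I^2(F)) \fun \Mp \fun \Sp \fun 1.
\]
\end{thm}
\begin{proof}
The first paragraph follows from Lemma~\ref{schur} and the fact that $\Omega$ generates $\Sp$. So $\wt{\Sp}$ is a central extension of $\Sp$ by $\CC_F^{\times}$. Any subgroup mapping onto $\Sp$ generates $\wt{\Sp}$ together with the center, and hence contains $\Mp$. Since $\Sp$ is perfect, $\Mp$ itself maps onto $\Sp$.

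Let $H$ be the subgroup generated by the $\wt R_g$. Then $\Mp \sub H$. We claim that $H \cap \CC_F^{\times} \sub \bm\gamma(I^2(F))$. Consider a word $\Psi = \wt R_{g_1}^{\epsilon_1} \cdots \wt R_{g_r}^{\epsilon_r}$, with $\epsilon_i = \pm 1$, lying over $1$. By Zariski density there is an $x \in \Omega$ such that $g_i^{\epsilon_i} \cdots g_r^{\epsilon_r} x \in \Omega$ for all $i$. Lemma~\ref{cocycle} shows that $\wt R_g^{\epsilon} \wt R_y \in \bm\gamma(I^2(F)) \wt R_{g^{\epsilon}y}$ whenever $g$, $y$ and $g^{\epsilon}y$ lie in $\Omega$. Applying this $r$ times gives $\Psi \wt R_x \in \bm\gamma(I^2(F)) \wt R_x$, which proves the claim.

It remains to show that $\bm\gamma(I^2(F)) \sub \Mp$. Indeed, $\Mp \sub H$ will then have the same kernel and image in $\Sp$, and so be equal. Write $\equiv$ for equality in the abelian group $\wt{\Sp}/\Mp$. Choose $t \in F$ with $t \neq 0, \pm 1$. By~\eqref{commute}, $N_{t^2b} \equiv N_b$ for all $b$, so $N_b \equiv 1$ for all $b$. Lemma~\ref{braid} now gives $\bm\gamma(b) \equiv \FF S_{-1} S_b$. Taking $b = \diag(a, 1, \ldots, 1)$, we find
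\[
\bm\gamma(\langle a \rangle - \langle 1 \rangle) \equiv S_{\diag(a,1,\ldots,1)} \qquad (a \in F^{\times}).
\]
The right side is multiplicative in $a$. Hence $\bm\gamma(\langle 1, -a, -a', aa' \rangle) \equiv 1$ for all $a, a' \in F^{\times}$. These forms generate $I^2(F)$ additively.
\end{proof}

Over a local field, $\spe_{\psi}\bm\gamma(b)$ is given by the integral formula for the classical Weil index $\gamma_{\psi}(b)$ of $\psi \circ q_b$. We recall from~\cite[nos.~27--28]{Weil} that $\gamma_{\psi}(\langle 1, -a, -a', aa' \rangle)$ is the Hilbert symbol $(a,a')$.

\begin{cor}\label{classical}
Let $F$ be a nonarchimedean local field and $\psi$ an admissible character. Then $\spe_{\psi}$ intertwines the representation of Theorem~\ref{weil} with the classical Weil representation, and maps $\Mp$ onto the metaplectic double cover of $\Sp$.
\end{cor}
\begin{proof}
The image of $\SB_n$ consists of Schwartz-Bruhat functions on $F^n$. It contains the characteristic functions of all balls, so it spans the classical Schwartz space. By Proposition~\ref{special}, $\spe_{\psi}$ intertwines $N_b$, $S_a$, $\FF$ with the classical operators given by the same formulas. We thus get a homomorphism from $\wt{\Sp}$ to the classical extension of $\Sp$ by $\mathbb{C}^{\times}$. It maps $\Mp$ onto the commutator subgroup, whose kernel is $\gamma_{\psi}(I^2(F)) = \{\pm 1\}$.
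\end{proof}

The operators are given by the same formulas over every base field. So, after base change, the corollary applies to every embedding of valued fields of $F$ into a local field.

\section{Injectivity of the Weil index}\label{sec:inj}

In this section we use Propositions~\ref{nu} and~\ref{mu} and Lemma~\ref{discrete} from the last section.

\begin{thm}\label{injective}
Suppose that the residue characteristic of $F$ is not $2$, or that $F$ is a finite extension of $\Q_2$. Then $\bm\gamma : W(F) \fun \CC_F^{\times}$ is injective.
\end{thm}
\begin{proof}
Suppose that $\bm\gamma(b) = \one$, where $b$ is diagonal and anisotropic of dimension $n \geq 1$.

First assume that the residue characteristic is not $2$. The identity reads $[B, \frac12\vv(\det b), q_b] = \one$, where $B$ is a lattice that satisfies the conditions of Lemma~\ref{stable} for some $L$. Apply Lemma~\ref{transfer}, adding these conditions to $\varphi$, and then Lemma~\ref{discrete}. We may thus replace $F$ by a complete discretely valued field $E$, with perfect residue field $k$ of characteristic other than $2$, and assume that
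\[
q_b = q = u_1x_1^2 + \cdots + u_nx_n^2,
\]
where $u_0, u_1, \ldots, u_n$ are units such that $\langle \bar u_1, \ldots, \bar u_n, -\bar u_0 \rangle$ is anisotropic over $k$.

With $\mu$ as in Proposition~\ref{mu}, set
\[
\lambda[A, \omega, h] = \mu(A \cap h^{-1}(\MM), \omega) - \mu(A \cap h^{-1}(u_0 + \MM), \omega).
\]
Each of the two terms respects (R1) and (R2), and vanishes on multiples of $\bm c \bm o - \one$. For a generator $[A \times \OO, \omega, h + s]$, translation by $u_0$ in the variable $s$ shows that the two terms are equal. So $\lambda$ respects (R3) and is an additive function on $\CC_E$. Clearly $\lambda(\one) = 1$.

Lemma~\ref{stable} with $L = \MM^n$ gives $\bm\gamma(b) = [\OO^n, 0, q]$. Hence, with $\nu$ as in Proposition~\ref{nu},
\[
\lambda(\bm\gamma(b)) = T^{-n/2}\bigl(\nu\{\bar q = 0\} - \nu\{\bar q = \bar u_0\}\bigr).
\]
Let $Q \sub Q'$ be the projective quadrics of $\bar q$ and $\bar q \perp \langle -\bar u_0 \rangle$. By Springer's theorem their closed points have even degree, so $\nu(Q) = \nu(Q') = 0$. Therefore
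\[
\nu\{\bar q = 0\} = 1 + (T-1)\nu(Q) = 1, \qquad \nu\{\bar q = \bar u_0\} = \nu(Q') - \nu(Q) = 0.
\]
So $\lambda(\bm\gamma(b)) = T^{-n/2} \neq 1$, a contradiction.

Now let $F$ be a finite extension of $\Q_2$. Then $\gamma_{\psi}(b) = 1$ over every finite extension of $F$ and for every admissible $\psi$. Since $\CC_F$ is nonzero and graded by $\Z/2$, $n$ is even, so $n = 2$ or $n = 4$. If $n = 4$, then $b$ is the norm form of the quaternion division algebra, and $\gamma_{\psi}(b) = -1$. So $b = c\langle 1, -d \rangle$ with $d$ a nonsquare.

If $F(\sqrt d)/F$ is ramified, there is a unit $u$ with $(u,d) = -1$. The admissible character $\psi(u\,\cdot)$ then gives the Weil index $\gamma_{\psi}(ub) = -\gamma_{\psi}(b)$, a contradiction. If $F(\sqrt d)/F$ is unramified, pass to a ramified quadratic extension $E$ of $F$. Over $E$, the form $q_b$ is isometric to a unit $u$ times the norm form of the unramified quadratic extension. By Lemma~\ref{stable}, its Weil index is
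\[
\mathsf q^{-1} \sum_{x \in \mathbb{F}_{\mathsf q^2}} \psi(\bar u\, x^{\mathsf q + 1}) = \mathsf q^{-1}(1 - (\mathsf q + 1)) = -1,
\]
again a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $F$ be as in Theorem~\ref{injective} and let $n \geq 1$. The smallest central extension to which the Weil representation of $\Sp_{2n}(F)$ lifts is
\[
1 \fun I^2(F) \fun \Mp \fun \Sp_{2n}(F) \fun 1,
\]
and $I^2(F)$ acts faithfully on $\SB_n$. The Weil representation lifts to a linear representation of $\Sp_{2n}(F)$ if and only if every quaternion algebra over $F$ splits. The lift is then unique.
\end{thm}
\begin{proof}
The first assertion follows from Theorems~\ref{weil} and~\ref{injective}. A linear lift is a splitting of $\wt{\Sp} \fun \Sp$. Its image contains $\Mp$, so one exists exactly when $I^2(F) = 0$, and it is then the inverse of $\Mp \fun \Sp$. Finally, $I^2(F)$ is generated by the norm forms of quaternion algebras, and such a form is hyperbolic exactly when the algebra splits.
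\end{proof}

\begin{exam}
We have $I^2(F) = 0$ if $F$ is algebraically closed or $F = \mathbb{C}((t))$. For $F = \mathbb{C}((s))((t))$, the form $\langle 1, -s, -t, st \rangle$ is anisotropic, and $\Mp$ is a nonsplit double cover. For $F = \mathbb{R}((t))$, the form $\langle 1,1,1,1 \rangle \in I^2(F)$ has infinite order.
\end{exam}

\begin{rem}
The proof of linearity in~\cite[\S6]{Yin} rests on the multiplicativity of one-variable Gauss integrals. In our notation this is the identity $\bm\theta(2aa')\bm\theta(2) = \bm\theta(2a)\bm\theta(2a')$. For $F$ as in Theorem~\ref{injective}, it holds in $\CC_F$ precisely when the quaternion algebra $(a,a')$ splits.
\end{rem}

\begin{rem}\label{dyadic}
Suppose that the residue field $k$ of $F$ has characteristic $2$ and is imperfect. Let $q = x^2 + xy + \alpha y^2$ with $\alpha \in \OO(F)$, let $\beta$ be a unit, and let $B = \{u : u^2 - \beta \in \MM\}$. The change of variables $(u,x,y) \efun (u,ux,uy)$ on $B \times \OO^2$ gives
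\[
\vol(B)\,\bm\gamma(\beta q) = \vol(B)\,\bm\gamma(q),
\]
where we identify a quadratic form with its matrix. Yet $q \perp -\beta q$ can be anisotropic, for instance when $k = \mathbb{F}_2((t))$, $\bar\alpha = 1$ and $\bar\beta = t$. So a proof of injectivity would have to distinguish the volume of the ball $B$ from that of $\MM$, although their reductions differ only by a universal homeomorphism. Whether the Grothendieck ring of varieties detects universal homeomorphisms is a question of Nicaise and Sebag; see~\cite{ASS} for a conditional answer. We do not know whether $\bm\gamma$ is injective in this situation.
\end{rem}

\section{Some technicalities}

We use the following theorem of Gabber twice, in the form given by Temkin~\cite[Theorem~1.2.5]{Temkin}.

\begin{thm}\label{gabber}
Let $X$ be an integral scheme of finite type over $\Z[1/2]$ or over a field of characteristic other than $2$, and let $Y \subsetneq X$ be closed. There is a projective alteration $X' \fun X$ of odd degree such that $X'$ is regular and the preimage of $Y$ is a strict normal crossings divisor.
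\end{thm}

Let $k$ be a perfect field of characteristic other than $2$, and $\tilde k$ an algebraically closed extension of infinite transcendence degree. A \emph{constructible set} is a subset of some $\tilde k^n$, or of a $k$-variety, that is definable over $k$ in the language of rings. Let $T$ be a variable.

\begin{prop}\label{nu}
There is a finitely additive function $\nu$ from constructible sets to $\Z[T]$ with the following properties.
\begin{enumerate}[(1)]
\item $\nu(\mathrm{point}) = 1$ and $\deg \nu(X) \leq \dim X$.
\item $\nu(X) = 0$ if $X$ is smooth and projective and all its closed points have even degree.
\item Let $f : X \fun Y$ be $k$-definable. If every fiber $f^{-1}(y)$ is in $k(y)$-definable bijection with $\tilde k^{\ell}$, then $\nu(X) = T^{\ell}\nu(Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p$ be the characteristic exponent of $k$. Let $DM$ be Voevodsky's category of effective geometric motives over $k$ with coefficients in $\Z[1/p]$, and let $\LL = \Z[1/p](1)[2]$. We recall the following from~\cite{Bondarko} and~\cite[Chapter~5]{Kelly}.
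\begin{itemize}
\item $DM$ contains the effective Chow motives and is generated by them as a thick subcategory.
\item Every variety $X$ has a motive with compact support $M^c(X) \in DM$, which is its Chow motive if $X$ is smooth and projective. There are localization triangles, and $M^c(X \times \mathbb{A}^1) \cong M^c(X) \otimes \LL$.
\item A finite flat morphism $f$ of degree $d$ between smooth varieties induces maps on $M^c$ with $f_*f^* = d$. These maps are isomorphisms if $f$ is radicial.
\end{itemize}
We also use~\cite[Theorem~2.3]{KS}: an additive functor from effective Chow motives to an abelian category extends, uniquely up to isomorphism, to a homological functor on $DM$ that vanishes on $M[j]$ whenever $M$ is a Chow motive and $j \neq 0$.

For an effective Chow motive $M$, let $\Num_i(M)$ be the quotient of $\Hom(\LL^i, M)$ by the morphisms whose composite with every $M \fun \LL^i$ lies in $2\Z[1/p]$. For a smooth projective $X$, this is the group of $i$-cycles modulo $2$ up to numerical equivalence. It is a finite-dimensional $\mathbb{F}_2$-vector space, because the intersection pairing factors through $H^*_{\text{\'et}}(X_{\bar k}, \mathbb{F}_2)$. It vanishes if $i > \dim X$, and it vanishes for all $i$ if $X$ is as in (2). Let $H_i$ be the extension of $\Num_i$ to $DM$, and put
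\[
\nu(X) = \sum_{i,j} (-1)^j \dim_{\mathbb{F}_2} H_i(M^c(X)[j])\, T^i.
\]
The sum is finite because Chow motives generate $DM$. By the localization triangles, $\nu$ is additive and extends to constructible sets. Property (2) and the value at a point are clear.

We have $\Num_i(M \otimes \LL) = \Num_{i-1}(M)$, with $\Num_{-1} = 0$. By uniqueness the same holds for $H_i$, so $\nu(X \times \mathbb{A}^1) = T\nu(X)$. Next, a definable bijection preserves $\nu$: after stratification, the two projections of its graph are finite, flat and radicial morphisms of smooth varieties. In (3), compactness gives a definable bijection between $X$ and $Y \times \mathbb{A}^{\ell}$, so (3) follows.

For the degree bound we show, by induction on $\dim X$, that $H_i(M^c(X)[j]) = 0$ for all $j$ and all $i > \dim X$. By localization and the inductive hypothesis, we may assume that $X$ is integral, and the assertion is unaffected by passing to or from a dense open subset. By Theorem~\ref{gabber}, applied to a projective model, we may then assume that $X$ is smooth and has a finite flat cover $X'$ of odd degree that is open in a smooth projective variety. The assertion holds for that variety, and hence for $X'$. Since the degree is odd, $H_i(M^c(X)[j])$ is a direct summand of $H_i(M^c(X')[j])$.
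\end{proof}

Now let $E$ be a complete discretely valued field with residue field $k$ as above, valuation ring $V$ and uniformizer $\pi$, normalized by $\vv(\pi) = 1$. The next result is proved by the method of geometric motivic integration~\cite{DL, Sebag}. We include the proof because we need it for \'etale bijections in all characteristics.

\begin{prop}\label{mu}
Consider $E$-definable pairs $(A, \omega)$, with $A \sub \VF^n$ bounded and $\omega : A \fun \Gamma$ bounded from below by an integer. One can attach to them elements $\mu(A, \omega) \in \bigcup_{e \geq 1} \Z((T^{-1/e}))$ so that the following hold.
\begin{enumerate}[(1)]
\item $\mu$ is additive in $A$ and vanishes on null sets.
\item $\mu(A \times \OO, \omega) = T^{1/2}\mu(A, \omega)$ and $\mu(A \times \MM, \omega) = T^{-1/2}\mu(A, \omega)$.
\item $\mu(\res^{-1}(X), 0) = T^{-n/2}\nu(X)$ for constructible $X \sub \mathbb{A}^n_k$.
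\item $\mu(A, \omega) = \mu(A', \omega')$ if $\phi : A \fun A'$ is an \'etale bijection with $\omega = \omega' \circ \phi + \vv \jcb \phi$.
\end{enumerate}
\end{prop}
\begin{proof}
For a perfect field $k'$ between $k$ and $\tilde k$, let $V_{k'}$ be the complete unramified extension of $V$ with residue field $k'$. Let $\wt V = V_{\tilde k}$, with fraction field $\wt E$. Expansion in powers of $\pi$ with Teichm\"uller digits identifies $\wt V/\pi^r$ with $\tilde k^r$, and the ring operations are then definable over $k$. A \emph{cylinder} $C \sub \wt V^n$ is the preimage of a constructible set $\bar C \sub (\wt V/\pi^r)^n$ for some $r$. Put
\[
\mu(C) = T^{n/2 - nr}\nu(\bar C), \qquad \codim C = nr - \dim \bar C.
\]
These do not depend on $r$, and $\deg \mu(C) \leq n/2 - \codim C$.

\emph{Step 1. If $0 \neq f \in V[x_1, \ldots, x_n]$, then $\codim\{\vv(f) \geq m\} \to \infty$ as $m \to \infty$.} We use induction on $n$, the case $n = 0$ being trivial. Let $d$ be the degree of $f$ in $x_n$, and let $f_0(x')$ be its leading coefficient, where $x' = (x_1, \ldots, x_{n-1})$. The inductive hypothesis deals with the set where $\vv(f_0) \geq m/2$, and with the case $d = 0$. If $\vv(f_0(x')) < m/2$ and $\vv(f(x)) \geq m$, then $\vv(x_n - \alpha) \geq m/2d$ for one of the $d$ roots $\alpha$ of $f(x', -)$. So, given $x'$, there are at most $d$ possibilities for $x_n$ modulo $\pi^{\lfloor m/2d \rfloor}$. This part of the set therefore has codimension at least $\lfloor m/2d \rfloor$.

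\emph{Step 2. Definition of $\mu$.} Suppose first that $A \sub \OO^n$. An \emph{exhaustion} of $(A, \omega)$ is a sequence of cylinders $C_m \sub A(\wt E)$ such that
\begin{itemize}
\item $\omega$ takes finitely many values on $C_m$, and its level sets there are cylinders;
\item $A(\wt E) \mi C_m$ is contained in a cylinder whose codimension tends to infinity with $m$.
\end{itemize}
Exhaustions exist. Indeed, by (F1) and (F2), membership in $A$ and the value of $\omega$ are determined by the valuations of finitely many nonzero polynomials over $V$. If $f$ is their product, we can take $C_m = A(\wt E) \cap \{\vv(f) < m\}$, by Step~1. Also, by (F2), the values of $\omega$ on $A(\wt E)$ have bounded denominators. Set
\[
\mu(A, \omega) = \lim_{m \to \infty} \sum_{\rho \in \Q} T^{-\rho} \mu(C_m \cap \{\omega = \rho\}).
\]
The symmetric difference of any two late terms of exhaustions has large codimension, and $\omega$ is bounded from below. So the limit exists and does not depend on the exhaustion.

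Multiplication by $\pi$ shifts digits, and hence multiplies $\mu$ by $T^{-n}$. We use this to extend $\mu$ to all bounded $A$ by scaling. Properties (1)--(3) are now clear; a null set has the empty exhaustion, by (F3) and Step~1.

\emph{Step 3. Reduction of (4) to cylinders.} After scaling, the graph $G$ of $\phi$ lies in $\OO^{2n}$ and $P$ has coefficients in $V$. Write $P_x$, $P_y$ for the Jacobian matrices, and put $J = -P_y^{-1}P_x$. The variety $\{P = 0,\ \Delta_x\Delta_y \neq 0\}$ is \'etale over $\mathbb{A}^n_E$ through both projections. By additivity we may assume that $G$ lies in one of its irreducible components $Y$.

Choose finitely many polynomials in $V[x,y]$ whose valuations determine membership in $G$ and the value of $\omega$. Add to them $\Delta_x$, $\Delta_y$, the minors of the matrix $\Delta_yJ$, and a polynomial that vanishes on the other components but not on $Y$. Let $g_1, \ldots, g_l$ be those of these polynomials that do not vanish identically on $Y$, and let $g$ be their product. Put
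\[
G_m = \{(x,y) \in G(\wt E) : \vv(g(x,y)) < m\},
\]
and let $A_m$, $A'_m$ be its two projections.

Since $g$ is nonzero and algebraic over $E(x)$ in the function field of $Y$, there is a relation $a_0 + a_1g + \cdots + a_dg^d = 0$ on $Y$, with $a_i \in V[x]$ and $a_0 \neq 0$. By Lemma~\ref{points}, $A(\wt E) \mi A_m \sub \{\vv(a_0) \geq m\}$. The same holds for $A'$, with a polynomial in $y$.

The set $G_m$ is a finite disjoint union of sets of the form
\[
H = \{(x,y) \in D : P(x,y) = 0\},
\]
where $D \sub \wt V^{2n}$ is the cylinder defined by conditions $\vv(g_j) = m_j$, with all $m_j < m$. On $H$, the values of $\omega$ and $\omega'$ are constant, and so are the elementary divisors $\pi^{d_1}, \ldots, \pi^{d_n}$ of $J$. Note that $\sum d_i = \vv \jcb \phi$. It suffices to show that the projections $C$, $C'$ of $H$ are cylinders and that
\begin{equation}\label{cyl}
\mu(C') = T^{-\sum d_i}\mu(C).
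\end{equation}
For then $(A_m)$ and $(A'_m)$ are exhaustions, by Step~1, and the sums defining $\mu(A, \omega)$ and $\mu(A', \omega')$ agree for each $m$.

\emph{Step 4. Proof of~\eqref{cyl}.} On $D$ we have $\vv(\Delta_y) < m$. So Hensel's lemma gives the following.
\begin{quote}
If $s \geq m$, $(x,y) \in D$ and $P(x,y) \equiv 0 \bmod \pi^{s+m}$, then there is a $y' \equiv y \bmod \pi^s$ with $(x,y') \in H$.
\end{quote}
Fix $r \geq 3m$, and let $\bar H$, $\bar C$, $\bar C'$ be the images of $H$, $C$, $C'$ modulo $\pi^r$. Taking $s = r$ shows that $\bar H$ is the image of the cylinder $D \cap \{P \equiv 0 \bmod \pi^{r+m}\}$. So $\bar H$, $\bar C$, $\bar C'$ are constructible.

Let $(x,y) \in H$ and $z \in \wt V^n$. Taking $s = r - m$ gives a $y' \equiv y \bmod \pi^{r-m}$ with $(x + \pi^rz, y') \in H$. So $C$ is the cylinder over $\bar C$. The Taylor expansion of $P$ at $(x,y)$ gives
\[
y' - y \equiv \pi^r J(x,y) z \bmod \pi^{2r-3m},
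\]
and $2r - 3m \geq r$. Since $H$ is a graph, the fiber of $\bar H \fun \bar C$ over the class $\bar x$ of $x$ is therefore
\[
y + \pi^r\bigl(J(x,y)\wt V^n + \wt V^n\bigr) \quad \bmod \pi^r.
\]
Let $k'$ be the perfect closure of $k(\bar x)$, and choose the lift $x$ in $V_{k'}^n$. By Lemma~\ref{points}, $y \in V_{k'}^n$. The Smith normal form of $J(x,y)$ over $V_{k'}$ now gives a $k'$-definable bijection between this fiber and $\tilde k^{\ell}$, where $\ell = \sum \max(-d_i, 0)$. By Proposition~\ref{nu}(3), $\nu(\bar H) = T^{\ell}\nu(\bar C)$.

Exchanging $x$ and $y$ replaces $J$ by $J^{-1}$. So $C'$ is the cylinder over $\bar C'$, and $\nu(\bar H) = T^{\ell'}\nu(\bar C')$ with $\ell' = \sum \max(d_i, 0)$. As $\ell - \ell' = -\sum d_i$, this proves~\eqref{cyl}.
\end{proof}

\begin{lem}\label{discrete}
Suppose that the residue characteristic of $F$ is not $2$. Let $a$ be a finite tuple in $F$ satisfying a quantifier-free formula $\varphi$, and let $F_0$ be the subfield generated by $a$. Let $q$ be a diagonal quadratic form in $n$ variables over $F_0$ that is anisotropic over $F$.

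Then there are a complete discretely valued field $E$, with perfect residue field $k$ of characteristic other than $2$, and an embedding of fields $F_0 \fun E$ such that the following hold.
\begin{enumerate}[(1)]
\item The image of $a$ satisfies $\varphi$.
\item There are units $u_0, \ldots, u_n$ of $E$ such that $q$ is isometric over $E$ to $u_1x_1^2 + \cdots + u_nx_n^2$, and $\langle \bar u_1, \ldots, \bar u_n, -\bar u_0 \rangle$ is anisotropic over $k$.
\end{enumerate}
\end{lem}
\begin{proof}
For a valuation on $F_0$, the truth of $\varphi(a)$ depends only on the signs of the valuations of the elements of some finite set $\Sigma \sub F_0^{\times}$. Add to $\Sigma$ the nonzero entries of $a$ and the coefficients of $q$. Replacing elements by their inverses where necessary, we may assume that $\Sigma \sub \OO$. The subring $R_0 \sub \OO$ generated by $1/2$ and $\Sigma$ has fraction field $F_0$. Apply Theorem~\ref{gabber} to $\operatorname{Spec} R_0$ and the zero locus of the product of the elements of $\Sigma$. We get a regular scheme $X'$ whose function field $F_1$ has odd degree over $F_0$.

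The $F$-algebra $F_1 \otimes_{F_0} F$ has odd dimension, so it has a residue field $F'$ of odd degree over $F$. The field $F'$ is henselian and contains $F_1$, and $q$ is anisotropic over it by Springer's theorem. Since $X'$ is proper over $R_0$, the valuation of $F'$ dominates a local ring $R_1$ of $X'$. Let $\kappa$ be the residue field of $R_1$. There is a regular system of parameters $t_1, \ldots, t_d$ of $R_1$ in which every element of $\Sigma$ is a unit times a monomial. An element of $R_0$ has positive valuation exactly when it lies in the maximal ideal of $R_1$. So $\varphi(a)$ holds for every valuation that dominates $R_1$.

After rescaling the variables over $F_1$, we may write
\[
q = \sum_j e_j t^{\alpha_j} x_j^2, \qquad e_j \in R_1^{\times}, \quad \alpha_j \in \{0,1\}^d.
\]
For each $\alpha$, the form $q_{\alpha} = \langle \bar e_j : \alpha_j = \alpha \rangle$ is anisotropic over $\kappa$. Otherwise it would be isotropic over the residue field of $F'$, and Hensel's lemma would make $q$ isotropic over $F'$.

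Let $\operatorname{ord}$ be the order valuation of the regular local ring $R_1$. Let $\pi$ and $s_0$ be new variables, and give $F_1(\pi, s_0)$ the discrete valuation
\[
\sum c_{ij}\pi^is_0^j \efun \min_{i,j}\, (2\operatorname{ord}(c_{ij}) + i).
\]
It dominates $R_1$. The elements $s_0$ and $s_i = t_i/\pi^2$, for $1 \leq i \leq d$, are units, and the residue field is the purely transcendental extension $\kappa(\bar s_0, \ldots, \bar s_d)$. Let $E$ be a complete extension with ramification index $1$ whose residue field $k$ is the perfect closure of this field. Then (1) holds.

Put $u_0 = s_0$ and $u_j = e_j\prod_{i \geq 1} s_i^{\alpha_{j,i}}$. Since $t_i = \pi^2s_i$, the form $q$ is isometric over $E$ to $\sum u_jx_j^2$. The residue form in (2) is the orthogonal sum of $\langle -\bar s_0 \rangle$ and the forms $\bar s^{\alpha}q_{\alpha}$. The monomials $\bar s_0$ and $\bar s^{\alpha}$ are distinct modulo squares. Comparing lexicographically leading terms therefore shows that this form is anisotropic over $\kappa(\bar s_0, \ldots, \bar s_d)$. By Springer's theorem it stays anisotropic over $k$.
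\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS}
Toni Annala, Matthew Satriano, and Evan Sundbo, \emph{Grothendieck ring of varieties and at-the-characteristic numerical invariants}, arXiv:2610.02690, 2026.

\bibitem{Bachmann}
Tom Bachmann, \emph{On the invertibility of motives of affine quadrics}, Doc. Math. \textbf{22} (2017), arXiv:1506.07377.

\bibitem{BV}
Tom Bachmann and Alexander Vishik, \emph{Motivic equivalence of affine quadrics}, Math. Ann. \textbf{371} (2018), arXiv:1707.08087.

\bibitem{Bondarko}
Mikhail Bondarko, \emph{$\Z[1/p]$-motivic resolution of singularities}, Compos. Math. \textbf{147} (2011), 1434--1446.

\bibitem{CT}
Gianmarco Chinello and Daniele Turchetti, \emph{Weil representation and metaplectic groups over an integral domain}, Comm. Algebra \textbf{43} (2015), arXiv:1309.5181.

\bibitem{CL}
Raf Cluckers and Fran\c{c}ois Loeser, \emph{Constructible exponential functions, motivic Fourier transform and transfer principle}, Ann. of Math. \textbf{171} (2010), 1011--1065.

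\bibitem{DL}
Jan Denef and Fran\c{c}ois Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem{vdD}
Lou van den Dries, \emph{Dimension of definable sets, algebraic boundedness and Henselian fields}, Ann. Pure Appl. Logic \textbf{45} (1989), 189--209.

\bibitem{HHM}
Deirdre Haskell, Ehud Hrushovski, and Dugald Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic, vol.~30, Cambridge University Press, 2008.

\bibitem{HK}
Ehud Hrushovski and David Kazhdan, \emph{Integration in valued fields}, Algebraic geometry and number theory, Progr. Math., vol.~253, Birkh\"auser, 2006, pp.~261--405.

\bibitem{HK2}
\bysame, \emph{The value ring of geometric motivic integration and the Iwahori Hecke algebra of $\SL_2$}, Geom. Funct. Anal. \textbf{17} (2008), 1924--1967.

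\bibitem{Kelly}
Shane Kelly, \emph{Voevodsky motives and $l$dh descent}, Ast\'erisque \textbf{391} (2017).

\bibitem{KS}
Shane Kelly and Shuji Saito, \emph{Weight homology of motives}, Int. Math. Res. Not. (2017), arXiv:1411.5831.

\bibitem{Lam}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics, vol.~67, Amer. Math. Soc., 2005.

\bibitem{PPS}
R.~Parimala, R.~Preeti, and R.~Sridharan, \emph{Maslov index and a central extension of the symplectic group}, K-Theory \textbf{19} (2000), 29--45.

\bibitem{Rao}
R.~Ranga Rao, \emph{On some explicit formulas in the theory of Weil representation}, Pacific J. Math. \textbf{157} (1993), 335--372.

\bibitem{Sebag}
Julien Sebag, \emph{Int\'egration motivique sur les sch\'emas formels}, Bull. Soc. Math. France \textbf{132} (2004), 1--54.

\bibitem{SV}
Mathias Stout and Floris Vermeulen, \emph{Integration in Hensel minimal fields}, arXiv:2510.19659, 2025.

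\bibitem{Tabuada}
Gon\c{c}alo Tabuada, \emph{Grothendieck classes of quadrics and involution varieties}, arXiv:2206.04653, 2022.

\bibitem{Temkin}
Michael Temkin, \emph{Tame distillation and desingularization by $p$-alterations}, Ann. of Math. \textbf{186} (2017), 97--126, arXiv:1508.06255.

\bibitem{Trias}
Justin Trias, \emph{Universal Weil module}, arXiv:2103.04840, 2021.

\bibitem{Weil}
Andr\'e Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem{Yin}
Yimu Yin, \emph{Fourier transform of the additive group in algebraically closed valued fields}, arXiv:0903.1097. References are to the version whose language contains a cross-section.

\end{thebibliography}

\end{document}
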